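\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\set}[2]{\left\{#1 \colon #2\right\}}
\newcommand{\seq}[2]{\left\langle #1 \colon #2\right\rangle}
\renewcommand{\a}{\alpha}
\renewcommand{\b}{\beta}
\newcommand{\g}{\gamma}
\newcommand{\dlt}{\delta}
\newcommand{\lm}{\lambda}
\newcommand{\s}{\sigma}
\newcommand{\w}{\omega}
\newcommand{\sub}{\subseteq}
\newcommand{\rest}{\!\restriction\!}
\newcommand{\cat}{{}^{\frown}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\ch}{\ensuremath{\mathsf{CH}}}
\newcommand{\zfc}{\ensuremath{\mathsf{ZFC}}}

\begin{document}

\title{On box products of uncountably many compact spaces}
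\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lawrence proved that the box product of $\aleph_1$ convergent sequences is not normal. His theorem does not apply to compact factors without convergent sequences, such as $\beta\omega$, and it does not decide covering properties weaker than paracompactness. We show in $\mathsf{ZFC}$ that (1) no box product of uncountably many infinite compact Hausdorff spaces is normal; (2) more generally, normality fails whenever uncountably many factors have a non-closed countable discrete subspace; (3) the box product of $\aleph_1$ convergent sequences, or of $\aleph_1$ real lines, is not metacompact, or even orthocompact.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{box product} $\square_{i \in I} X_i$ is the Cartesian product of the spaces $X_i$, with the topology generated by arbitrary products of open sets. The main problem about these spaces is to decide when they are normal or paracompact, especially when the factors are compact; see \cite{vanDouwen}, \cite{Williams}, and \cite{RW} for surveys. All spaces in this paper are nonempty and Hausdorff.

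For countably many compact factors, the answer depends on the factors. Rudin \cite{Rudin} showed that under the Continuum Hypothesis (\ch) the product is paracompact if they are metrizable, and Kunen \cite{Kunen} extended this to factors of weight at most $\aleph_1$. In the other direction, Kunen and van Douwen found \zfc\ examples of compact spaces whose countable box powers are not normal (see \cite{Kunen,vanDouwen}).

For uncountably many factors, the principal result is due to Lawrence \cite{Lawrence}: \emph{the space $\square(\w+1)^{\w_1}$ is neither normal nor collectionwise Hausdorff.} This settles the normality of every box product in which uncountably many factors contain nontrivial convergent sequences. Nyikos and Pi\k{a}tkiewicz \cite{NP} showed that some positive results survive: in any box product of compact spaces, the points that differ from a given point in only finitely many coordinates form a paracompact subspace.

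Two questions are left by this work, and as far as we know both have remained open. First, can \emph{any} box product of uncountably many infinite compact spaces be normal? The test case is $\square(\b\w)^{\w_1}$. Lawrence's theorem does not apply to it, and under \ch\ all its countable subproducts are paracompact. Second, does $\square(\w+1)^{\w_1}$ at least have the weaker covering property of metacompactness?

We answer both questions in \zfc. In Section~\ref{sec:normal} we prove:
\begin{itemize}
\item[(1)] No box product of uncountably many infinite compact spaces is normal.
\end{itemize}
Very little compactness is needed for this. In fact:
\begin{itemize}
\item[(2)] If uncountably many of the $X_i$ have a countable discrete subspace that is not closed, then $\square_{i \in I}X_i$ is not normal.
\end{itemize}
An example shows that it is not enough to assume that the factors fail to be $P$-spaces. In Section~\ref{sec:meta} we prove:
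\begin{itemize}
\item[(3)] If uncountably many of the $X_i$ contain a nontrivial convergent sequence, then $\square_{i \in I}X_i$ is not orthocompact. In particular, $\square(\w+1)^{\w_1}$ and $\square\R^{\w_1}$ are not metacompact.
\end{itemize}
All three results come from one construction, given in Sections~\ref{sec:plays} and~\ref{sec:large}. When the factors are convergent sequences, it produces a closed discrete set that cannot be separated by disjoint open sets. The existence of such a set is Lawrence's theorem, although we do not use that theorem in the proofs.

\section{States and plays}\label{sec:plays}

In this section we define a subset $D$ of a box product and describe how it lies in that product. A point of $D$ is built one block of coordinates at a time, and each block records a restriction on the values in the next one. At a limit stage there are countably many restrictions to choose from, and the choice is signalled by changing an earlier coordinate. A point that contains the signal can recognize the restriction, which keeps $D$ from accumulating. A point without the signal would have to guard against all the restrictions at once, and on an uncountable block no neighborhood can do that.

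Let $\Lambda$ be the disjoint union of $\w_1$ and $\w_1 \times \w_1$. The $\g^{\mathrm{th}}$ \emph{block} is $B_\g = \{\g\} \times \w_1$, and the coordinates of \emph{level} $\g$ are the members of $\{\g\} \cup B_\g$. For each $\lm \in \Lambda$, fix a space $Y_\lm$ that contains $\w$ as a set of isolated points, together with a point $\infty \in \overline{\w} \setminus \w$. Let
$$X \,=\, \square_{\lm \in \Lambda}Y_\lm.$$
The traces on $\w$ of the open neighborhoods of $\infty$ in $Y_\lm$ form a filter $\F_\lm$, which contains the cofinite sets. Let $\A = \prod_{\lm \in \Lambda}\F_\lm$. Inclusions and intersections of members of $\A$ are taken coordinatewise. For $A \in \A$, define $A^- \in \A$ by $A^-(\lm) = A(\lm) \setminus \{\min A(\lm)\}$.

A \emph{label} is a quadruple
$$(\pi,w,G,e) \,\in\, \w_1 \times (\w \cup \{\infty\})^{\w_1} \times \A \times 2.$$
We assign a label to every subset of $\w_1$ in such a way that
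\begin{itemize}
\item[$(*)$] every uncountable subset of $\w_1$ has nonempty subsets with all possible labels.
\end{itemize}
This is done by Bernstein's argument. There are $2^{\aleph_1}$ pairs consisting of an uncountable $Z \sub \w_1$ and a label, and each such $Z$ has $2^{\aleph_1}$ nonempty subsets. So we may recursively choose a new subset for each pair, and then label the remaining sets arbitrarily.

For $s \in X$ and $\g < \w_1$, let $Z_\g(s) = \set{\xi}{s(\g,\xi) \neq \infty}$. The sequence $\seq{Z_\g(s)}{\g<\w_1}$ is the \emph{pattern} of $s$. When $s$ is understood, we write $(\pi_\g,w_\g,G_\g,e_\g)$ for the label of $Z_\g(s)$.

A \emph{ladder} at a limit ordinal $\g < \w_1$ is a strictly increasing sequence $\seq{\b_j}{j \in \w}$, cofinal in $\g$, with $\b_0 = 0$ and $\pi_{\b_{j+1}} = \b_j$ for all $j$. We call $\g$ \emph{readable} for $s$ if there is exactly one ladder at $\g$. In that case, for $\b_j \leq \a < \b_{j+1}$ define
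$$w^\g(\a) = w_{\b_{j+1}}(\a) \qquad \text{and} \qquad G^\g_\a = G_{\b_{j+2}}.$$
Readability and these two objects depend only on the pattern of $s$ below $\g$. For readable $\g$, also let
$$F_\g(s) \,=\, \set{\a<\g}{w^\g(\a) \in \w \text{ and } s(\a) \neq w^\g(\a)}.$$

A point $x \in (\w \cup \{\infty\})^\Lambda$ has \emph{height} $\dlt$, where $0 < \dlt < \w_1$, if $Z_\g(x) \neq \emptyset$ for all $\g<\dlt$ and $x(\lm) = \infty$ for all $\lm$ of level $\geq \dlt$. Such a point is \emph{admissible} if:
\begin{itemize}
\item[(A1)] $x(\lm) \in \{0,\infty\}$ for all $\lm \in B_0$;
\item[(A2)] if $\g+1<\dlt$, then $x(\lm) \notin G_\g(\lm)$ for all $\lm \in B_{\g+1}$;
\item[(A3)] if $\g<\dlt$ is a limit, then $\g$ is readable, $F_\g(x)$ is finite, and there is some $\a \in F_\g(x)$ such that $x(\lm) \notin G^\g_\a(\lm)$ for all $\lm \in B_\g$.
\end{itemize}
For admissible $x$ and $\a<\dlt$, the set of values \emph{used} at $\a$ is
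$$E_x(\a) \,=\, \w \cap \big( \{x(\a)\} \cup \set{w^\g(\a)}{\g \text{ is a limit and } \a<\g<\dlt} \big).$$

A \emph{state} is a triple $\s = (x_\s,A_\s,P_\s)$ such that
\begin{itemize}
\item[$\circ$] $x_\s$ is admissible, of some successor height $\hgt(\s) = \eta+1$,
\item[$\circ$] $A_\s \in \A$, and $A_\s(\lm) \not\sub G_\eta(\lm)$ for all $\lm$, and
\item[$\circ$] $P_\s$ assigns to each $\a<\hgt(\s)$ a set $P_\s(\a) \sub \w \setminus E_{x_\s}(\a)$.
\end{itemize}
We write $E_\s$ for $E_{x_\s}$. Given states $\s,\tau$ and a finite $L \sub \w_1$, write $\tau \leq_L \s$ if $\hgt(\tau) \geq \hgt(\s)$ and the following hold.
\begin{itemize}
\item[(E1)] $A_\tau \sub A_\s$. The points $x_\tau$ and $x_\s$ agree at levels below $\hgt(\s)$, and $x_\tau(\lm) \in A_\s(\lm) \cup \{\infty\}$ at all other coordinates $\lm$.
\item[(E2)] For each $\a<\hgt(\s)$, we have $P_\tau(\a) \sub P_\s(\a)$ and $E_\tau(\a) \sub E_\s(\a) \cup P_\s(\a)$. If $P_\s(\a)$ is infinite, then so is $P_\tau(\a)$.
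\item[(E3)] If $\hgt(\s) \leq \g<\hgt(\tau)$, then (in $x_\tau$) either $\pi_\g \in L$ or $\pi_\g \geq \hgt(\s)$.
\end{itemize}
Observe that $\leq_L$ is reflexive and transitive, and that $\tau \leq_L \s$ implies $\tau \leq_{L'} \s$ when $L \sub L'$.

Every state $\tau$ can be lengthened by one block. Let $\eta = \hgt(\tau)$, $\b<\eta$, and $e \in 2$. Choose a nonempty $Z \sub \w_1$ with label $(\b,\,x_\tau \rest \w_1,\,(A_\tau^-)^-,\,e)$, and change $x_\tau$ by giving each $\lm \in \{\eta\} \times Z$ a value in $A_\tau(\lm) \setminus G_{\eta-1}(\lm)$. Replace $A_\tau$ with $A_\tau^-$, and extend $P_\tau$ by assigning the set $\w$ to $\eta$. Fixing these choices once and for all, we obtain a state $\tau[\b,e]$ of height $\eta+1$. Its point has the value $\infty$ at the coordinate $\eta$, and $\tau[\b,e] \leq_L \tau$ whenever $\b \in L$.

Fix also a state $\s_0$ of height $1$. To get one, let $A_{\s_0}$ be constantly $\w$, let $P_{\s_0}(0) = \w$, and let $x_{\s_0}$ be $0$ on $\{0\} \times Z$ and $\infty$ elsewhere, where $Z \neq \emptyset$ has a label with third entry $A_{\s_0}^-$.

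A \emph{play} is a sequence $z = \seq{(\tau_j,\varepsilon_j)}{j \in \w}$, with each $\tau_j$ a state and each $\varepsilon_j \in 2$, such that if we recursively set
$$\b_j = \hgt(\s_j)-1 \qquad \text{and} \qquad \s_{j+1} = \tau_j[\b_j,\varepsilon_j],$$
then $\tau_j \leq_{\{\b_0,\dots,\b_j\}} \s_j$ for all $j$. Note that $\b_0 = 0$ and $\b_{j+1} = \hgt(\tau_j) > \b_j$. We write $\tau_j^z$ when the play needs to be specified. The points $x_{\s_j}$ determine a point $x_z$ of height $\dlt_z = \sup_j \b_j$, which agrees with $x_{\s_j}$ at all levels $\leq \b_j$. Let
$$D \,=\, \set{x_z}{z \text{ is a play}}.$$
A \emph{node} is a finite initial segment of a play. If $p$ is a node of length $i$, we write $\s_p$ for $\s_i$ and $\leq_p$ for $\leq_{\{\b_0,\dots,\b_i\}}$. Thus $p \cat (\tau,e)$ is a node whenever $\tau \leq_p \s_p$ and $e \in 2$.

\begin{lemma}\label{lem:plays}
\hspace{0pt}
\begin{enumerate}
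\item Suppose $p$ is a node of length $i$, and $q$ is a longer node extending $p$ whose entry at $i$ is $(\tau_i,\varepsilon_i)$. If $\s \leq_q \s_q$, then $\s \leq_p \tau_i$.
\item If $z$ is a play, then $x_z$ is admissible, $\dlt_z$ is readable for $x_z$ with ladder $\seq{\b_j}{j \in \w}$, and $x_z(\a) = w^{\dlt_z}(\a)$ for all $\a<\dlt_z$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), transitivity gives $\s \leq_q \tau_i$. As $\b_j \geq \hgt(\tau_i)$ for all $j>i$, this implies $\s \leq_p \tau_i$.

For (2), each instance of (A1)--(A3) for $x_z$ is an instance for some $x_{\s_j}$, so $x_z$ is admissible. By construction, $\seq{\b_j}{j \in \w}$ is a ladder at $\dlt_z$. Let $\seq{\g_k}{k \in \w}$ be any ladder at $\dlt_z$, and suppose $\b_j<\g_k<\b_{j+1}$ for some $j,k$. Because $\pi_{\g_{k+1}} = \g_k$ is not one of the $\b_l$, neither is $\g_{k+1}$. So $\b_l<\g_{k+1}<\b_{l+1}$ for some $l \geq j$. Applying (E3) to $\tau_l$ and $\s_l$ gives $\g_k>\b_l$, and hence $l=j$. By induction, the whole ladder lies below $\b_{j+1}$, which is impossible. Thus every $\g_k$ is one of the $\b_j$, and then $\g_k = \b_k$ for all $k$.

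Finally, $w_{\b_{j+1}} = x_{\tau_j} \rest \w_1$, and this agrees with $x_z$ below $\b_{j+1}$.
\end{proof}

In particular, the pattern of $x_z$ determines both $x_z \rest \w_1$ and the sequence $\seq{\varepsilon_j}{j \in \w}$.

\begin{lemma}\label{lem:discrete}
Every $s \in X$ has an open neighborhood $W$ such that every point of $D \cap W$ has the same pattern as $s$.
\end{lemma}
\begin{proof}
We choose an open box $W = \prod_\lm W(\lm)$ around $s$. First require that $\infty \notin W(\lm)$ when $s(\lm) \neq \infty$, and that $W(\lm) = \{s(\lm)\}$ when $s(\lm) \in \w$. Then $Z_\g(s) \sub Z_\g(x)$ for all $x \in W$ and all $\g$. If uncountably many of the $Z_\g(s)$ are nonempty, then $D \cap W = \emptyset$ and we are done. So suppose $Z_\g(s) = \emptyset$ for all $\g \geq \dlt$, where $\dlt<\w_1$.

Let $\Gamma$ be the set of readable limits $\g \leq \dlt$ for which $F_\g(s)$ is infinite. As $\Gamma$ is countable, there are pairwise disjoint infinite sets $F'_\g \sub F_\g(s)$ for $\g \in \Gamma$. Require that
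$$w^\g(\a) \notin W(\a) \quad \text{ whenever } \g \in \Gamma \text{ and } \a \in F'_\g.$$
This removes at most one point from $W(\a)$, and that point is not $s(\a)$. Lastly, for $\g \leq \dlt$ and $\lm \in B_\g$ with $s(\lm) = \infty$, require that
\begin{itemize}
\item[$\circ$] $0 \notin W(\lm)$, if $\g=0$;
\item[$\circ$] $W(\lm) \cap \w \sub G_{\g-1}(\lm)$, if $\g$ is a successor;
\item[$\circ$] $W(\lm) \cap \w \sub G^\g_\a(\lm)$ for all $\a \in F_\g(s)$, if $\g$ is a readable limit and $F_\g(s)$ is finite.
\end{itemize}

Suppose $x \in D \cap W$ does not have the pattern of $s$, and let $\g$ be least with $Z_\g(x) \neq Z_\g(s)$. There is some $\lm \in B_\g$ with $s(\lm) = \infty$ and $x(\lm) \in W(\lm) \cap \w$. Hence $\g$ is less than the height of $x$. It follows that $Z_\b(s) = Z_\b(x) \neq \emptyset$ for all $\b<\g$, so $\g \leq \dlt$. By (A1) and (A2), $\g$ is a limit. It is readable for $x$, and therefore for $s$, with the same $w^\g$ and the same $G^\g_\a$.

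If $s(\a) = w^\g(\a) \in \w$ then $x(\a) = s(\a)$, so $F_\g(x) \sub F_\g(s)$. If $F_\g(s)$ is finite, the value $x(\lm)$ therefore violates (A3). If $F_\g(s)$ is infinite, then $F'_\g \sub F_\g(x)$, which also violates (A3).
\end{proof}

\section{Large sets of plays}\label{sec:large}

We now find many pairs of points of $D$ whose neighborhoods must meet. The pigeonhole arguments use a $\s$-ideal on the set of plays. It is modeled on the ideal of subsets of $\w^\w$ that are not strongly dominating, in the sense of \cite{GRSS}.

Given a node $p$, a set $\OO$ of states $\leq_p \s_p$ is \emph{dense open} if it is downward closed under $\leq_p$ and has a member below every state $\leq_p \s_p$. A \emph{strategy} assigns a dense open set $\OO_p$ to every node $p$. A play $z$ \emph{obeys} the strategy if $\tau^z_j \in \OO_{z \restriction j}$ for all but finitely many $j$. A set of plays is \emph{large} if every strategy is obeyed by one of its members, and is \emph{small} otherwise.

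Observe that the set of plays with $\varepsilon_j = 1$ for all $j$ is large. Observe also that a countable union of small sets is small. Indeed, given strategies $\OO^k$ for $k \in \w$, let $\OO_p = \bigcap_{k \leq |p|}\OO^k_p$. A play that obeys $\OO$ obeys every $\OO^k$.

\begin{lemma}\label{lem:dense}
Let $S$ be a large set of plays, and let $I(z) \sub \w$ be infinite for each $z \in S$. There are a node $p$, of some length $i$, and a state $\s \leq_p \s_p$ such that for every $\tau \leq_p \s$ the set
$$S(p,\tau) \,=\, \set{z \in S}{z \rest i = p, \ \tau_i^z \leq_p \tau, \text{ and } i \in I(z)}$$
is large.
\end{lemma}
\begin{proof}
If not, then $\OO_p = \set{\tau \leq_p \s_p}{S(p,\tau) \text{ is small}}$ defines a strategy. For $i \in \w$, let
$$T_i \,=\, \set{z \in S}{i \in I(z) \text{ and } \tau_i^z \in \OO_{z \restriction i}}.$$
For each node $q$ of length $i+1$, the members of $T_i$ that extend $q$ form a small set. Fix a strategy $\OO^q$ witnessing this. Distinct nodes of length $i+1$ have no common extension, so there is a single strategy that agrees with each $\OO^q$ on the nodes extending $q$. No member of $T_i$ obeys it, and so $T_i$ is small.

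If $z \in S \setminus \bigcup_i T_i$, then $\tau_i^z \notin \OO_{z \restriction i}$ for every $i \in I(z)$, so $z$ does not obey $\OO$. Thus $S$ is a countable union of small sets, a contradiction.
\end{proof}

Given a play $z$ and $U \in \A$, let $I(z,U)$ be the set of all $i \in \w$ such that
$$U(\lm) \cap A_{\tau_i^z}(\lm) \not\sub A_{\tau_{i+1}^z}(\lm) \quad \text{ for uncountably many } \lm \in B_{\dlt_z}.$$
The next lemma depends on the blocks being uncountable.

\begin{lemma}\label{lem:infinite}
$I(z,U)$ is infinite.
\end{lemma}
\begin{proof}
Fix $k \in \w$ and $\lm \in B_{\dlt_z}$. Because $A_{\tau_{j+1}} \sub A_{\tau_j}^-$ for all $j$, the sets $A_{\tau_j}(\lm)$ decrease and have empty intersection. Choose a member of $U(\lm) \cap A_{\tau_k}(\lm)$, and let $i_\lm \geq k$ be the last $j$ for which it belongs to $A_{\tau_j}(\lm)$. Some $i \geq k$ is equal to $i_\lm$ for uncountably many $\lm$, and this $i$ is in $I(z,U)$.
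\end{proof}

The following lemma is the main step. It allows us to fill an empty coordinate $\a$ of a state, continue to an entire play, and then empty $\a$ again. The result extends the state we began with, and from then on it keeps to a prescribed neighborhood.

\begin{lemma}\label{lem:return}
Let $p$ be a node of length $i$, let $\s' \leq_p \s \leq_p \s_p$, and let $\a = \hgt(\s)$. Suppose that $\a<\hgt(\s')$ and $x_{\s'}(\a) = \infty$. Let $v \in A_\s(\a) \cap P_{\s'}(\a)$, and let $R \sub P_{\s'}(\a) \setminus \{v\}$ be such that both $R$ and $P_{\s'}(\a) \setminus R$ are infinite.

Then there is a state $\tau \leq_p \s$ with the following property. Whenever $z$ is a play extending $p$ with $\tau_i^z \leq_p \tau$, and $U \in \A$ satisfies $i \in I(z,U)$, we have $x_z(\a) = v$, and there is a state $\rho \leq_p \s'$ of height $\dlt_z+1$ such that
\begin{enumerate}
\item $x_\rho$ and $x_z$ agree at every coordinate of level $<\dlt_z$ other than $\a$;
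\item $A_\rho \sub U$, and $x_\rho(\lm) \in U(\lm) \cup \{\infty\}$ for all $\lm$ of level $\dlt_z$;
\item $P_\rho(\a) = R$.
\end{enumerate}
\end{lemma}
\begin{proof}
For each $\zeta<\hgt(\s')$, choose disjoint sets $Q(\zeta),R(\zeta) \sub P_{\s'}(\zeta)$ that are both infinite if $P_{\s'}(\zeta)$ is. Do this so that $R(\a) = R$ and $v \notin Q(\a)$. Let $x_\tau$ be obtained from $x_{\s'}$ by changing the value at $\a$ to $v$, and let $\tau = (x_\tau,A_{\s'},Q)$.

This change does not affect the pattern. Because $v \notin E_{\s'}(\a)$, we have $F_\g(x_\tau) = F_\g(x_{\s'})$ for every limit $\g<\hgt(\s')$. Hence $x_\tau$ is admissible. The only newly used value is $v$, at $\a$, so $\tau$ is a state. Since $\s' \leq_p \s$, $\a = \hgt(\s)$, and $v \in A_\s(\a)$, we also have $\tau \leq_p \s$.

Now let $z$ and $U$ be as in the statement. Write $\dlt = \dlt_z$, and let $\tau_j,\s_j,\b_j$ refer to $z$. By Lemma~\ref{lem:plays}(1),
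\begin{equation}\label{eq:tail}
\s_j \leq_p \tau \quad \text{ for all } j>i.
\end{equation}
In particular, $x_z(\a) = v$. Note also that $\b_i<\a<\hgt(\tau) \leq \b_{i+1}$.

Let $A_\rho = A_{\s'} \cap U$. Using $(*)$ and the fact that $i \in I(z,U)$, choose a nonempty $Z \sub \w_1$ whose label has first entry $0$ and third entry $A_\rho^-$, such that for every $\lm \in \{\dlt\} \times Z$ there is some
$$u_\lm \,\in\, \big(U(\lm) \cap A_{\tau_i}(\lm)\big) \setminus A_{\tau_{i+1}}(\lm).$$
Obtain $x_\rho$ from $x_z$ by changing the value at $\a$ to $\infty$, and the value at each $\lm \in \{\dlt\} \times Z$ to $u_\lm$. Let $P_\rho(\zeta) = R(\zeta)$ for $\zeta<\hgt(\s')$, and let $P_\rho(\zeta) = \emptyset$ for $\hgt(\s') \leq \zeta \leq \dlt$. Then (1)--(3) hold. It remains to check that $\rho$ is a state and that $\rho \leq_p \s'$.

Conditions (A1) and (A2) pass from $x_z$ to $x_\rho$. For a limit $\g<\dlt$,
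$$F_\g(x_z) \,\sub\, F_\g(x_\rho) \,\sub\, F_\g(x_z) \cup \{\a\},$$
so (A3) at $\g$ passes to $x_\rho$ as well. By Lemma~\ref{lem:plays}(2), $\dlt$ is readable and $F_\dlt(x_\rho) = \{\a\}$. Moreover, $G^\dlt_\a = G_{\b_{i+2}} \sub A_{\tau_{i+1}}$, so our choice of the $u_\lm$ gives (A3) at $\dlt$. Thus $x_\rho$ is admissible. Also, $A_\rho(\lm) \not\sub A_\rho^-(\lm) = G_\dlt(\lm)$ for all $\lm$.

Let $\zeta<\hgt(\s')$. Since $w^\dlt(\zeta) = x_z(\zeta)$, it follows from \eqref{eq:tail} that
$$E_\rho(\zeta) \,\sub\, E_{x_z}(\zeta) \,=\, \textstyle\bigcup_{j>i}E_{\s_j}(\zeta) \,\sub\, E_\tau(\zeta) \cup Q(\zeta).$$
The last set is disjoint from $R(\zeta)$ and is contained in $E_{\s'}(\zeta) \cup P_{\s'}(\zeta)$. Hence $\rho$ is a state, and (E2) holds for $\rho$ and $\s'$.

As we have restored the value at $\a$, the points $x_\rho$ and $x_{\s'}$ agree at levels below $\hgt(\s')$. At the levels in $[\hgt(\s'),\dlt)$, conditions (E1) and (E3) follow from \eqref{eq:tail}. At level $\dlt$, they hold because $u_\lm \in A_{\tau_i}(\lm) \sub A_{\s'}(\lm)$ and $\pi_\dlt = 0 = \b_0$. Therefore $\rho \leq_p \s'$.
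\end{proof}

\section{The failure of normality}\label{sec:normal}

\begin{theorem}\label{thm:normal}
If uncountably many of the spaces $X_i$ have a countable discrete subspace that is not closed, then $\square_{i \in I}X_i$ is not normal.
\end{theorem}
\begin{proof}
Index $\aleph_1$ of these factors by $\Lambda$. In the factor indexed by $\lm$, identify a non-closed countable discrete subspace with $\w$, let $Y_\lm$ be its closure, and choose $\infty \in Y_\lm \setminus \w$. The points of $\w$ are isolated in $Y_\lm$. Fixing a point in each of the other factors, we see that $X = \square_{\lm \in \Lambda}Y_\lm$ embeds in $\square_{i \in I}X_i$ as a closed subspace. So it suffices to show that $X$ is not normal.

Let $S$ be the large set of plays with $\varepsilon_j = 1$ for all $j$, and let
$$D_1 = \set{x_z}{z \in S} \qquad \text{and} \qquad D_0 = \set{x_z}{z \text{ is a play not in } S}.$$
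No point of $D_0$ has the same pattern as a point of $D_1$. By Lemma~\ref{lem:discrete}, $\overline{D_0} \cap \overline{D_1} = \emptyset$. We show that if $O$ is any open set containing $D_1$, then $\overline O \cap D_0 \neq \emptyset$.

For each $z \in S$, choose an open box $W_z$ with $x_z \in W_z \sub O$. Define $U_z \in \A$ by letting $U_z(\lm) = W_z(\lm) \cap \w$ if $x_z(\lm) = \infty$, and $U_z(\lm) = \w$ otherwise. By Lemma~\ref{lem:infinite}, we may apply Lemma~\ref{lem:dense} to $S$ with $I(z) = I(z,U_z)$. This gives a node $p$ and a state $\s \leq_p \s_p$. Let $\a = \hgt(\s)$.

Split $A_\s(\a)$ into two infinite sets. One of them has $\infty$ in its closure. Call it $V$, and enumerate it without repetition as $\set{v_n}{n \in \w}$. Note that $\w \setminus V$ is infinite.

We now construct nodes $q_0 \subsetneq q_1 \subsetneq \cdots$, beginning with $q_0 = p \cat (\s,0)$. We maintain the hypothesis that $P_{\s_{q_n}}(\a)$ contains $\set{v_m}{m \geq n}$ and infinitely many members of $\w \setminus V$. This is true for $n=0$, because $P_{\s_{q_0}}(\a) = \w$.

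Given $q_n$, let $\s' = \s_{q_n}$. By Lemma~\ref{lem:plays}(1), $\s' \leq_p \s$. We have $x_{\s'}(\a) = \infty$, because the same is true of $\s_{q_0}$. Choose $R \sub P_{\s'}(\a) \setminus \{v_n\}$ so that $R$ contains $\set{v_m}{m>n}$ and infinitely many members of $\w \setminus V$, while $P_{\s'}(\a) \setminus R$ is infinite. Apply Lemma~\ref{lem:return} with $v = v_n$ to get $\tau \leq_p \s$. The set $S(p,\tau)$ is large, so we may pick some $z_n \in S(p,\tau)$. Let $\rho_n \leq_p \s'$ be the state that the lemma provides for $z_n$ and $U_{z_n}$. Then $\rho_n \leq_{q_n} \s'$ too, so $q_{n+1} = q_n \cat (\rho_n,0)$ is a node. As $P_{\s_{q_{n+1}}}(\a) = R$, the hypothesis is preserved.

The union of the $q_n$ is a play that is not in $S$. Let $x \in D_0$ be its point, and note that $x(\a) = \infty$. Let $y_n$ be obtained from $x$ by changing the value at $\a$ to $v_n$. Because $\infty \in \overline V$, the point $x$ is in the closure of $\set{y_n}{n \in \w}$.

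To finish the proof, we check that $y_n \in O$ for every $n$. By (E1), $x$ agrees with $x_{\rho_n}$ at levels $\leq \dlt_{z_n}$, and $x(\lm) \in A_{\rho_n}(\lm) \cup \{\infty\}$ at higher levels. By Lemma~\ref{lem:return}, it follows that $y_n$ agrees with $x_{z_n}$ at every coordinate of level $<\dlt_{z_n}$, including $\a$. At any other coordinate $\lm$, we have $x_{z_n}(\lm) = \infty$ and
$$y_n(\lm) \,\in\, U_{z_n}(\lm) \cup \{\infty\} \,\sub\, W_{z_n}(\lm).$$
Hence $y_n \in W_{z_n} \sub O$.
\end{proof}

\begin{corollary}\label{cor:compact}
If $\square_{i \in I}X_i$ is normal, then only countably many of the $X_i$ have an infinite countably compact subspace. In particular, no box product of uncountably many infinite compact spaces is normal.
\end{corollary}
\begin{proof}
Every infinite Hausdorff space has a countably infinite discrete subspace, and in a countably compact space such a subspace is not closed.
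\end{proof}

A $k$-space whose compact subsets are all finite is discrete. So in a normal box product of $k$-spaces, all but countably many factors are discrete. Theorem~\ref{thm:normal} also applies to some spaces with no infinite compact subsets, such as $\w \cup \{u\} \sub \b\w$ for any free ultrafilter $u$.

Together with Kunen's theorem, we get an exact criterion for small compact factors under \ch.

\begin{corollary}
Assume \ch, and let each $X_i$ be compact of weight at most $\aleph_1$. Then $\square_{i \in I}X_i$ is normal if and only if it is paracompact, if and only if all but countably many of the $X_i$ are finite.
\end{corollary}
\begin{proof}
Under \ch, a box product of countably many compact spaces of weight at most $\aleph_1$ is paracompact \cite{Kunen}. It remains so when multiplied by a box product of finite spaces, which is discrete. Paracompact spaces are normal, and Corollary~\ref{cor:compact} gives the remaining implication.
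\end{proof}

A space with a non-closed countable subset is not a $P$-space: that is, it has a $G_\dlt$ set that is not open. But the hypothesis of Theorem~\ref{thm:normal} cannot be weakened to this. To see why, let $Y = (\w \times \w_2) \cup \{\infty\}$, where the points of $\w \times \w_2$ are isolated and the basic neighborhoods of $\infty$ are the sets
$$\{\infty\} \cup \set{(n,\xi)}{n>k \text{ and } \xi>\eta} \qquad (k \in \w, \ \eta<\w_2).$$
Then $\{\infty\}$ is a $G_\dlt$ set that is not open. We claim that $\square Y^{\w_1}$ is normal.

Let $K_0$ and $K_1$ be disjoint closed sets. For $x \in K_e$, let $\eta_x<\w_2$ bound the second entries of all the isolated values of $x$. Choose an open box $W_x$ around $x$ that misses $K_{1-e}$, is a singleton wherever $x$ has an isolated value, and allows only second entries $>\eta_x$ at the other coordinates. Suppose $W_x \cap W_{x'} \neq \emptyset$ and $\eta_x \leq \eta_{x'}$. Then $x'$ agrees with $x$ wherever $x$ has an isolated value, and it follows that $x' \in W_x$. So $x$ and $x'$ lie in the same $K_e$. Thus $\bigcup_{x \in K_0}W_x$ and $\bigcup_{x \in K_1}W_x$ are disjoint, as required.

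\begin{question}
Does Theorem~\ref{thm:normal} remain true if the word ``discrete'' is deleted?
\end{question}

\section{The failure of metacompactness}\label{sec:meta}

Recall that a space is \emph{metacompact} if every open cover has a point-finite open refinement. It is \emph{orthocompact} if every open cover has an open refinement in which the intersection of any subfamily is open. Metacompact spaces are orthocompact, and both properties are inherited by closed subspaces.

In this section, every $Y_\lm$ is the convergent sequence $\w \cup \{\infty\}$, so that every $\F_\lm$ is the cofinite filter. Now $D$ is closed and discrete in $X$. To see this, let $s \in X$, and take $W$ as in the proof of Lemma~\ref{lem:discrete}. Any $x \in D \cap W$ has the pattern of $s$ and agrees with $s$ wherever $s$ is finite, so it agrees with $s$ on every block. The remaining values of $x$ are determined by its pattern. Hence $|D \cap W| \leq 1$.

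\begin{theorem}\label{thm:infinite}
If $W_x$ is a neighborhood of $x$ for each $x \in D$, then some point of $X$ belongs to $W_x$ for infinitely many $x \in D$. Moreover, these $x$ can be taken to have distinct heights, and the common point can be taken to equal $\infty$ at all sufficiently high levels.
\end{theorem}
\begin{proof}
We may assume that each $W_x$ is an open box. For a play $z$, let $U_z(\lm) = W_{x_z}(\lm) \cap \w$ if $x_z(\lm) = \infty$, and let $U_z(\lm) = \w$ otherwise.

We construct large sets $S_0 \supseteq S_1 \supseteq \cdots$, plays $z_n \in S_n$, and ordinals $\a_n<\dlt_{z_n}$ such that every $z \in S_{n+1}$ satisfies:
\begin{itemize}
\item[(a)] $\dlt_z>\dlt_{z_n}$, and $x_z$ agrees with $x_{z_n}$ at every coordinate of level $<\dlt_{z_n}$ other than $\a_n$;
\item[(b)] $x_z(\a_n) = \infty$ and $x_{z_n}(\a_n) \in U_z(\a_n)$;
\item[(c)] $x_z(\lm) \in U_{z_n}(\lm) \cup \{\infty\}$ for all $\lm$ of level $\geq \dlt_{z_n}$.
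\end{itemize}
Let $S_0$ be the set of all plays.

Given $S_n$, apply Lemma~\ref{lem:dense} with $I(z) = I(z,U_z)$ to get a node $p$ of length $i$ and a state $\s \leq_p \s_p$. Let $\a_n = \hgt(\s)$ and $\s^+ = \s[0,0] \leq_p \s$. The set $S_n(p,\s^+)$ is large, and each of its members $z$ has $x_z(\a_n) = \infty$. The sets $U_z(\a_n)$ are cofinite, so there is some $c \in \w$ for which
$$T \,=\, \set{z \in S_n(p,\s^+)}{\w \setminus c \sub U_z(\a_n)}$$
is large.

Apply Lemma~\ref{lem:dense} again, this time to $T$ with $I(z) = \w \setminus (i+1)$. We get a node $q$ and a state $\s' \leq_q \s_q$ such that $T(q,\rho)$ is large for every $\rho \leq_q \s'$. The node $q$ is longer than $p$ and is an initial segment of a member of $T$. So $q$ extends $p$, and Lemma~\ref{lem:plays}(1) gives $\s' \leq_p \s^+$. In particular, $x_{\s'}(\a_n) = \infty$ and $P_{\s'}(\a_n)$ is infinite.

Because $A_\s(\a_n)$ is cofinite, there is some $v \in A_\s(\a_n) \cap P_{\s'}(\a_n)$ with $v \geq c$. Apply Lemma~\ref{lem:return} with this $v$, and any suitable $R$, to get $\tau \leq_p \s$. Pick $z_n \in S_n(p,\tau)$, and let $\rho \leq_p \s'$ be the state that the lemma provides for $z_n$ and $U_{z_n}$. Then $\rho \leq_q \s'$, so
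$$S_{n+1} \,=\, T(q,\rho)$$
is large. If $z \in S_{n+1}$, then $x_z$ agrees with $x_\rho$ at levels $\leq \dlt_{z_n}$, and $x_z(\lm) \in A_\rho(\lm) \cup \{\infty\}$ at higher levels. This gives (a) and (c). Condition (b) holds because $z \in T$ and $x_{z_n}(\a_n) = v \geq c$. This completes the recursion.

Write $x_n = x_{z_n}$. If $m<n$ then $z_n \in S_{m+1}$, so by (a) and (b), $x_m$ and $x_n$ agree wherever both are finite. We may therefore define $y \in X$ by
$$y(\lm) \,=\, \begin{cases}
x_m(\lm) &\text{ if } x_m(\lm) \in \w \text{ for some } m, \\
\infty &\text{ otherwise.}
\end{cases}$$
Fix $n$, and suppose $y(\lm) \neq x_n(\lm)$. Then $x_n(\lm) = \infty$, and $y(\lm) = x_m(\lm) \in \w$ for some $m \neq n$. If $m>n$, then $\lm$ has level $\geq \dlt_{z_n}$ by (a) and (b), so $y(\lm) \in U_{z_n}(\lm)$ by (c). If $m<n$, then $\lm = \a_m$ by (a), so $y(\lm) \in U_{z_n}(\lm)$ by (b). Hence $y \in W_{x_n}$ for every $n$.

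The heights $\dlt_{z_n}$ are strictly increasing by (a), and $y$ equals $\infty$ at all levels $\geq \sup_n \dlt_{z_n}$.
\end{proof}

\begin{theorem}
If uncountably many of the spaces $X_i$ contain a nontrivial convergent sequence, then $\square_{i \in I}X_i$ is not orthocompact, and therefore not metacompact.
\end{theorem}
\begin{proof}
The product contains a closed copy of $X$, so it suffices to show that $X$ is not orthocompact.

For each $\g<\w_1$, fix an injection $f_\g : \g \to \w$. For each $x \in D$, of height $\dlt$ say, choose an open box $N_x$ with $N_x \cap D = \{x\}$ such that
$$N_x(\g) \,\sub\, \{\infty\} \cup \set{k \in \w}{k>f_\g(\dlt)} \quad \text{ whenever } \dlt<\g<\w_1.$$
Let $\mathcal V$ be an open refinement of the open cover $\{X \setminus D\} \cup \set{N_x}{x \in D}$. For each $x \in D$, choose $W_x \in \mathcal V$ with $x \in W_x$. Then $W_x \sub N_x$, because no other member of the cover contains $x$.

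By Theorem~\ref{thm:infinite}, there are points $x_n \in D$ of distinct heights $\dlt_n$, a point $y \in \bigcap_n W_{x_n}$, and a countable ordinal $\g>\sup_n \dlt_n$ with $y(\g) = \infty$. The numbers $f_\g(\dlt_n)$ are distinct, so every point of $\bigcap_n W_{x_n}$ has the value $\infty$ at $\g$. As $\infty$ is not isolated in $Y_\g$, this nonempty intersection is not open.
\end{proof}

\begin{corollary}
If a box product of first countable spaces is metacompact, then all but countably many of its factors are discrete. In particular, $\square(\w+1)^{\w_1}$ and $\square\R^{\w_1}$ are not metacompact.
\end{corollary}

The proof of Theorem~\ref{thm:infinite} uses the fact that the filters $\F_\lm$ consist of cofinite sets, so it does not apply to arbitrary compact factors. It also uses an uncountable cover. We do not know whether either restriction is necessary.

\begin{question}
Can $\square(\b\w)^{\w_1}$ be metacompact? Can $\square(\w+1)^{\w_1}$ be countably metacompact?
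\end{question}

\begin{thebibliography}{9}

\bibitem{vanDouwen} E. K. van Douwen, ``Covering and separation properties of box products,'' in \emph{Surveys in General Topology}, ed. G. M. Reed, Academic Press (1980), pp. 55--129.
\bibitem{GRSS} M. Goldstern, M. Repick\'y, S. Shelah, and O. Spinas, ``On tree ideals,'' \emph{Proceedings of the American Mathematical Society} \textbf{123} (1995), pp. 1573--1581.
\bibitem{Kunen} K. Kunen, ``Paracompactness of box products of compact spaces,'' \emph{Transactions of the American Mathematical Society} \textbf{240} (1978), pp. 307--316.
\bibitem{Lawrence} L. B. Lawrence, ``Failure of normality in the box product of uncountably many real lines,'' \emph{Transactions of the American Mathematical Society} \textbf{348} (1996), pp. 187--203.
\bibitem{NP} P. Nyikos and L. Pi\k{a}tkiewicz, ``Paracompact subspaces in the box product topology,'' \emph{Proceedings of the American Mathematical Society} \textbf{124} (1996), pp. 303--314.
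\bibitem{RW} J. Roitman and S. Williams, ``Paracompactness, normality, and related properties of topologies on infinite products,'' \emph{Topology and its Applications} \textbf{195} (2015), pp. 79--92.
\bibitem{Rudin} M. E. Rudin, ``The box product of countably many compact metric spaces,'' \emph{General Topology and its Applications} \textbf{2} (1972), pp. 293--298.
\bibitem{Williams} S. Williams, ``Box products,'' in \emph{Handbook of Set-Theoretic Topology}, eds. K. Kunen and J. E. Vaughan, North-Holland (1984), pp. 169--200.

\end{thebibliography}

\end{document}
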